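# Extent and Structure of the Wannier Regime of the Ising Antiferromagnet on a Stacked Triangular Lattice

Claude

*Autonomous unpublished manuscript*

The Ising antiferromagnet on an $L\times L\times L$ stacked triangular lattice is studied rigorously at low temperature. The system approaches the three-dimensional Wannier state if and only if $Le^{-2J_2/T}\to0$, uniformly in the exchange ratio α. This state is therefore a finite-size regime, bounded by $T\simeq2J_2/\ln L$, and the sublattice magnetizations decay at least as a power of $L$ inside it. At the lowest temperatures we find their full limit law. They scale exactly as $L^{-1/4}$ and their phase is uniformly distributed, so neither $(m,-m,0)$ nor $(m,-m/2,-m/2)$ is selected.

## 1. Introduction

A triangular Ising antiferromagnet has macroscopically many ground states [1], whose spin correlations decay as $r^{-1/2}$ [2]. What survives of this degeneracy in a stack of layers has long been disputed. Landau theory predicts three-sublattice order of the type $(m,-m,0)$ or $(m,-m/2,-m/2)$ [3], but its validity at low temperature was questioned [4]. Žukovič, Mižišin and Bobák [5] simulated lattices up to $L=60$ and found support for a "3D Wannier phase", in which ordered chains form a random ground state of the plane. They reported the structure $(m,-m,0)$, a power-law decay of $m$ with $L$, and a temperature range that shrinks with α.

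Other studies point to order in the infinite lattice. They use the mapping to a transverse-field or quantum dimer model [6,7], which also describes films of finite thickness [8], or coupled height fields [9]. These arguments are numerical or field-theoretical.

We prove where the Wannier state occurs and determine the magnetizations in it. The scaling variable $Le^{-2J_2/T}$ is the inverse temperature of the quantum model in [6–8]. The free-field form of our limit law is the one suggested by the height representation [10]. The closest rigorous results that we know concern electric correlators of dimers on other graphs [11] and the magnetization of the critical ferromagnet [12]. The link between Cauchy determinants and vertex operators used below is known [13]. We add the uniform bounds needed for convergence in law.

## 2. Model and transfer matrix

The Hamiltonian is

$$H=-J_1\sum_{\langle i,j\rangle}s_is_j-J_2\sum_{\langle i,k\rangle}s_is_k,\qquad J_1<0<J_2,\quad \alpha=J_2/|J_1|,$$

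with in-plane bonds in the first sum and interlayer bonds in the second. Boundaries are periodic, $3\mid L$, and $k_B=1$. **Throughout, $T\le|J_1|$ and $L$ is large.** Positive constants $c,C$ do not depend on $L$, $T$ or α.

Put $\tau=e^{i\pi/3}$ and $\omega=e^{2\pi i/3}$. The site $x=(x_1,x_2)$ of a layer lies at $x_1+\tau x_2$ and belongs to the sublattice $\sigma(x)=x_1-x_2\bmod3$. The random variable $m_\sigma$ is the mean spin on sublattice σ. Define

$$u=e^{-2|J_1|/T},\qquad v=e^{-2J_2/T},\qquad \theta=Lv .$$

A configuration has a factor $u$ for each monochromatic triangle and a factor $v$ for each *kink*, meaning an unsatisfied interlayer bond. A vertical chain is *broken* if it contains a kink. A spin is *flippable* if reversing it creates no new monochromatic triangle.

Ground states of a layer correspond, up to a global flip, to honeycomb dimer coverings. Among measures on them that are invariant under translations and the flip, exactly one has the maximal entropy $s_0$ [14]. This is the Wannier measure μ. Kenyon's determinant formula [15] gives its density of flippable spins:

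$$n_W=2\Big(\frac23-\frac{\sqrt3}{2\pi}\Big)\Big(\frac13+\frac{\sqrt3}{2\pi}\Big)^2\approx0.290 .$$

A sequence of systems with $L\to\infty$ *approaches the 3D Wannier state* if the mean fraction of broken chains tends to zero and the law of a layer converges locally to μ.

**Transfer matrix.** Let $A$ be the row-to-row transfer matrix of the ground states of a layer, so that their number is $\operatorname{Tr}A^L$. Place a wall at $j$ if $s_j\ne s_{j+1}$. Then $A$ is a global flip combined with letting each wall stay or move to $j-1$, without collisions.

The walls are thus an even number of free fermions. Their modes are $L^{-1/2}e^{2\pi ik(j+1/2)/L}$ with $-L/2<k\le L/2$. Here $k\in\mathbb Z+\frac12$ on flip-even vectors and $k\in\mathbb Z$ on flip-odd vectors. On the state with occupied set $X$:

- $A$ has eigenvalue $\pm\prod_{k\in X}(1+e^{2\pi ik/L})$, the sign being the flip parity;
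- translation along the row has eigenvalue $\prod_{k\in X}e^{2\pi ik/L}$.

The top eigenvalue λ belongs to the half-integers with $|k|<L/3$, and $L^{-1}\ln\lambda\to s_0$. Put $\hat A=A/\lambda$.

Define the *level* of $X$ as the sum of $\big||k|-L/3\big|$ over occupied modes with $|k|>L/3$ and empty modes with $|k|<L/3$, plus $\frac14$ if $k\in\mathbb Z$. We have $|\ln 2\cos(\pi k/L)|\ge c\big||k|-L/3\big|/L$. By Euler–Maclaurin, the largest modulus in the integer sector is $\lambda e^{-\sqrt3\pi/4L+o(1/L)}$. Hence $|\hat A|\le e^{-c\,\mathrm{level}/L}$, and for $0<t\le L$, in either sector,

$$\prod_k\big(1+(2\cos\tfrac{\pi k}L)^t\big)\le\lambda^te^{CL/t},\qquad \operatorname{Tr}|\hat A|^t\le e^{CL/t}. \tag{1}$$

A state of level below $L/10$ arises from a filled interval $X^0=(-L/3-b,\,L/3+a)$. Its top particles are pushed up by a partition ξ and its bottom particles down by a partition η. Here $a=w+q/2$ and $b=w-q/2$ with $q,w\in\mathbb Z$, and the flip parity is $(-1)^q$.

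With $h=a^2/2+|\xi|$ and $\bar h=b^2/2+|\eta|$, the level is $h+\bar h$ and $\sum_{k\in X}k=qL/3+h-\bar h$. For fixed labels, the eigenvalues of $\hat A$ and of translation are therefore

$$\omega^{-q}e^{2\pi i(\tau h-\bar\tau\bar h)/L+o(1/L)}\quad\text{and}\quad\omega^{q}e^{2\pi i(h-\bar h)/L}. \tag{2}$$

Put $Q=e^{2\pi i\tau}$ and

$$\Theta(\zeta)=\sum_{q,w\in\mathbb Z}(-1)^{qw}\exp\!\big(-\sqrt3\pi(w^2+q^2/4)-2\pi iw\operatorname{Re}\zeta+\pi q\operatorname{Im}\zeta\big).$$

For $\zeta=\zeta_1+\tau\zeta_2$, Poisson summation in $q$ shows that $\Theta(\zeta)$ is a positive multiple of

$$\sum_{w,w'}e^{-4\pi(w^2-ww'+w'^2)/\sqrt3}\,e^{-2\pi i(w\zeta_1+w'\zeta_2)}.$$

The term $w=w'=0$ dominates, so $\Theta>0$. From (1) and (2),

$$\operatorname{Tr}\hat A^L\to\Theta(0)\prod_{r\ge1}|1-Q^r|^{-2}>0 . \tag{3}$$

## 3. Results and discussion

### 3.1. Extent of the Wannier regime

**Theorem 1.** Let $f$ be the mean fraction of broken chains and $n_{\rm fl}$ the mean density of flippable spins.

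(a) $c\min(\theta^2,1)\le f\le C\theta^2$.

(b) If $\theta\to0$, the law of a layer converges to μ. Hence the system approaches the 3D Wannier state if and only if $\theta\to0$.

(c) For every $\varepsilon>0$, $\langle|m_\sigma|\rangle\le C_\varepsilon(\theta+1/L)^{1/4-\varepsilon}$.

(d) $n_{\rm fl}\ge\frac13-C(1/\theta+u+v)$.

Part (c) gives power-law decay whenever $T\le(2-\delta)J_2/\ln L$ with fixed $\delta>0$. Since $n_W<1/3$, part (d) shows that at a fixed low temperature even one layer of a large system differs from μ. The limits $T\to0$ and $L\to\infty$ do not commute.

The boundary $T/|J_1|\simeq2\alpha/\ln L$ shrinks linearly with α but exists for every α. For $L=30$ and $\alpha=1$ it equals $0.59$, near the change seen at about $0.5$ in [5]. For $\alpha=0.025$ it equals $0.015$. This lies between the cooling steps $0.03$ and $0.004$, of which only the smaller revealed the regime in [5]. These comparisons are only indicative, because the theorem is asymptotic and concerns equilibrium.

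### 3.2. Law of the sublattice magnetizations

Let

$$E(z)=\frac{\sin\pi z}{\pi}\prod_{r\ge1}\frac{(1-Q^re^{2\pi iz})(1-Q^re^{-2\pi iz})}{(1-Q^r)^2}.$$

For signs $\epsilon_j$ with $\sum_j\epsilon_j=0$, define

$$\mathcal C_\epsilon(z)=\frac{\Theta(\sum_j\epsilon_jz_j)}{\Theta(0)}\prod_{i<j}|E(z_i-z_j)|^{\epsilon_i\epsilon_j/2}.$$

Let $M_k>0$ be the average of $\mathcal C_\epsilon$ over $2k$ independent uniform points of the cell spanned by $1$ and τ. Finally, put $\kappa=3^{-1/8}G(\frac12)G(\frac32)$, where $G$ is the Barnes function.

**Theorem 2.** If $L\to\infty$ and $\theta L\to0$, then in distribution

$$L^{1/4}(m_0,m_1,m_2)\to R\,\big(\cos U,\ \cos(U-\tfrac{2\pi}3),\ \cos(U+\tfrac{2\pi}3)\big).$$

Here $U$ is uniform on $[0,2\pi]$, and $R\ge0$ is independent of $U$ and determined by the moments $\mathbb ER^{2k}=(2\kappa)^{2k}M_k$. At $T=0$ all moments converge too.

The hypothesis holds for $T\le(1-\delta)J_2/\ln L$, and the limit does not depend on α. As a check, $2\kappa^2\approx0.632$ is Stephenson's amplitude [2].

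On $\{R>0\}$, each of the two disputed structures requires $U$ to lie in a finite set, which has probability zero. However, the three values *sorted by size* have means $\frac{3\sqrt3}{2\pi}\mathbb ER\,(1,0,-1)$. Sorted data therefore resemble $(m,-m,0)$ although no structure is selected. The factor $2^{-1/4}\approx0.84$ per doubling of $L$ agrees with the decrease from about $0.6$ to about $0.5$ between $L=30$ and $L=60$ in [5].

### 3.3. Proof of Theorem 1

Let $D(s)$ count the monochromatic triangles of a layer $s$. Unbroken configurations have total weight $Z_0=\sum_su^{LD(s)}$ and define a layer measure $\pi(s)=u^{LD(s)}/Z_0$.

The transfer matrix of π is $A+A'$, where the entries of $A'$ lie in $[0,e^{-2L}]$. So $A'$ has Hilbert–Schmidt norm at most $(2/e^2)^L$. Hölder's inequality for Schatten norms, with (1) and (3), gives

$$Z_0/\operatorname{Tr}A^L\to1 . \tag{4}$$

The following estimate is proved in Section 3.4.

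**Lemma 1.** For $0<\varepsilon<\frac14$ there is $c_\varepsilon\in(0,1]$ such that, for $2\le t\le L$, $|f_x|\le1$ and $B_t=c_\varepsilon t^{-7/4-\varepsilon}$,

$$\ln\mathbb E_\pi\exp\Big(B_t\sum_xf_xs_x\Big)\le C_\varepsilon L^2/t^2 .$$

An isolated chain with one spin fixed has weight $\gamma=\frac12[(1+v)^L+(1-v)^L]$, and $1+\theta^2/3\le\gamma\le\cosh\theta$. Write $s^1,\dots,s^L$ for the layers, $Z$ for the partition function, and $N_b$ for the number of broken chains. For any function Ψ of a layer, the arithmetic–geometric mean inequality gives

$$\prod_zu^{D(s^z)}e^{\Psi(s^z)/L}\le\frac1L\sum_zu^{LD(s^z)}e^{\Psi(s^z)}.$$

In each term on the right, the sum over the other layers factorizes over chains. Thus, for $y>0$,

$$\Big\langle y^{N_b}e^{\sum_z\Psi(s^z)/L}\Big\rangle\le\frac{Z_0}{Z}\,\big(1+y(\gamma-1)\big)^{L^2}\,\mathbb E_\pi e^\Psi . \tag{5}$$

Take $y=1$, and use $Z\ge Z_0$ and Jensen's inequality. The law ρ of a layer then satisfies

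$$\mathbb E_\rho\Psi\le\tfrac12\theta^2L^2+\ln\mathbb E_\pi e^\Psi . \tag{6}$$

*Part (b).* Choose $\Psi=\ln(\rho/\pi)$ in (6). The entropy of ρ obeys

$$S(\rho)\ge\ln Z_0+2L\,\mathbb E_\rho D-\tfrac12\theta^2L^2 .$$

If $\theta\to0$, this gives $\mathbb E_\rho D=O(L)$ and $\liminf S(\rho)/L^2\ge s_0$. Every local limit is therefore an invariant measure on ground states, with entropy at least $s_0$ by subadditivity. So it equals μ. The same argument shows that $\pi\to\mu$. The equivalence in (b) follows once (a) is proved.

*Part (a).* Taking $y=2$ and $\Psi=0$ in (5) gives $f\ln2\le\ln(2\gamma-1)$, which implies the upper bound.

For the lower bound, fix one layer $s$. Allow kinks only in the chains through its flippable spins on sublattice 0, and let $F_0(s)$ be the number of these spins. Each triangle has exactly one site on that sublattice, so no layer has more monochromatic triangles than $s$. Hence

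$$Z\ge\sum_su^{LD(s)}\gamma^{F_0(s)}. \tag{7}$$

Since $\pi\to\mu$ and $n_W>\frac14$, Jensen's inequality gives $Z\ge Z_0\gamma^{2rL^2}$ with $r=1/24$. Choose $y=(\gamma^r-1)/(\gamma-1)$, which lies in $[r/\gamma,1)$. Then (5) yields

$$f\ge\frac{r\ln\gamma}{\ln(\gamma/r)}\ge c\min(\theta^2,1).$$

*Part (c).* We may assume $\theta\le\frac12$. Apply (6) and Lemma 1 with $t=\min(L,1/\theta)$ and $\Psi=B_t\big|\sum_{\sigma(x)=\sigma}s_x\big|$. This gives $\langle|m_\sigma|\rangle\le C_\varepsilon t^{-2}/B_t$, as claimed.

*Part (d).* We may assume that $v$ is small. Let $F(s)$ count the flippable spins of $s$. For another layer $s'$, split the set where $s'\neq s$ into connected components. Each singleton that is not flippable creates its own monochromatic triangle in $s'$. There are at most $C^kL^2$ connected sets of size $k$, so

$$\sum_{s'}v^{\#\{x:\,s'_x\ne s_x\}}u^{D(s')}\le\exp\big(vF(s)+CL^2(uv+v^2)\big).$$

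Applying this layer by layer gives

$$Z\,\big\langle e^{-v\sum_zF(s^z)}\big\rangle\le2^{L^2}e^{CL^3(uv+v^2)}.$$

The ground state with sublattice spins $(+,+,-)$ has $F_0=L^2/3$. So (7) gives $Z\ge\big((1+v)^L/2\big)^{L^2/3}$. Jensen's inequality, followed by division by $vL^3$, proves (d). ∎

### 3.4. Proof of Lemma 1

**Reduction to one row.** Let $S=\sum_jf_js_j$ be the contribution of one row, and put $b_t=tB_t$. The Araki–Lieb–Thirring inequality [16] states that $\operatorname{Tr}(YXY)^p\le\operatorname{Tr}X^pY^{2p}$ for $X,Y\ge0$ and $p\ge1$. It gives

$$\|Ae^{B_tS}\|_L^t\le\|Ae^{B_tS}\|_t^t\le\operatorname{Tr}|A|^te^{b_tS}.$$

Also $\|A'e^{B_tS}\|_L\le(2/e)^L$. By Hölder's inequality, (3) and (4), it suffices to prove

$$\operatorname{Tr}|A|^te^{b_tS}\le\lambda^te^{CL/t}. \tag{8}$$

By flip symmetry we may replace $e^{b_tS}$ by $\cosh(b_tS)$, a positive function of the walls. Adding states with odd particle number only increases the trace. By (1), we then need only $\mathbb E\cosh(b_tS)\le e^{CL/t}$, where the walls form the determinantal process with kernel $\Gamma/(1+\Gamma)$ and $\Gamma(k)=(2\cos\frac{\pi k}L)^t$.

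For even $k$ and $j_1<\dots<j_k$,

$$\mathbb Es_{j_1}\cdots s_{j_k}=\det M_I,\qquad M=\frac{1-\Gamma}{1+\Gamma},\qquad I=[j_1,j_2)\cup[j_3,j_4)\cup\cdots.$$

Let $g_i$ be the cyclic gaps between the points, and put $d_i=\lfloor\frac12\min(t,g_{i-1},g_i)\rfloor$. Let $H_i$ be the block of $M$ joining the $d_i$ sites on the $I$-side of $j_i$ to the $d_i$ sites on the other side. Since $M$ is a Hermitian contraction, $M_I^2\le1-M_{I,I^c}M_{I^c,I}$. Fischer's determinant inequality gives

$$|\det M_I|^2\le\prod_i\det(1-H_iH_i^*). \tag{9}$$

**The blocks.** The symbol of $M$ differs from $\operatorname{sgn}(|k|-L/3)$ by $O(1/t)$ on average. So its kernel at distance $1\le r\le L/2$ is $-2\sin(2\pi r/3)/(\pi r)+O(1/t)$. Up to signs and ordering of rows and columns, a block $H$ of size $d$ is therefore within Hilbert–Schmidt distance $O(1)$ of $i(K-K^*)$, where

$$K=\Omega\mathcal H\Omega,\qquad\mathcal H_{jl}=\frac1{\pi(j+l+1)},\qquad\Omega_{jj}=e^{2\pi i(j+1/2)/3},\qquad0\le j,l<d.$$

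Summation by parts gives $|(K^2)_{jl}|\le C/((j+1)(l+1))$. Also $\|K\|\le1$ and $\|K\|_2=O(\sqrt{\ln d})$. Only the two alternating words in $K,K^*$ can thus contribute at order $\ln d$. For fixed $r$,

$$\operatorname{Tr}(HH^*)^r=2\operatorname{Tr}\mathcal H^{2r}+o(\ln d)=\Big(\frac2\pi\int_0^\infty\frac{dy}{\cosh^{2r}\pi y}+o(1)\Big)\ln d .$$

The last equality is Widom's formula for the Hilbert matrix [17]. Now use finitely many terms of $-\ln\det(1-HH^*)=\sum_r\operatorname{Tr}(HH^*)^r/r$. Since $-\frac4\pi\int_0^\infty\ln\tanh(\pi y)\,dy=\frac12$, we get

$$\det(1-HH^*)\le C_\varepsilon(d+1)^{-1/2+2\varepsilon}.$$

**Summation.** With $\phi(g)=\max(1,t/g)^{1/2}$, (9) becomes

$$|\mathbb Es_{j_1}\cdots s_{j_k}|\le(C_\varepsilon t^{-1/4+\varepsilon})^k\prod_i\phi(g_i).$$

The largest gap has $\phi\le\sqrt k$, and $\sum_{g\ge1}\phi(g)e^{-g/t}\le Ct$. So the sum of $\prod_i\phi(g_i)$ over all positions is at most $L\sqrt k\,e^{L/t}(Ct)^{k-1}$. Expanding $e^{b_tf_js_j}=\cosh(b_tf_j)\,(1+s_j\tanh b_tf_j)$ gives

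$$\mathbb E\cosh(b_tS)\le e^{b_t^2L/2}\Big(1+\frac Lte^{L/t}\sum_{k\ge2}\sqrt k\,(C_\varepsilon b_tt^{3/4+\varepsilon})^k\Big).$$

We have $b_t^2\le1/t$, and the series converges for small $c_\varepsilon$. This proves (8). ∎

### 3.5. Matrix elements of a spin

Let $\hat s$ be the spin at $j=0$ in a row. It exchanges the two sectors and leaves the walls unchanged. For $|X|=|Y|=n$, it follows that

$$\langle X|\hat s|Y\rangle=\det\Big(\frac{i}{L\sin(\pi(l-k)/L)}\Big)_{k\in X,\,l\in Y}. \tag{10}$$

For states of low level, write $X^0=Y^0+\beta$, so that $2\beta=q_X-q_Y$ is odd.

By the boson–fermion correspondence [18], the vectors $|\xi\eta\rangle$ span the Fock space of two commuting sets of oscillators $\alpha_r,\bar\alpha_r$, with $[\alpha_r,\alpha_{r'}]=r\delta_{r+r',0}$. Their excitation energy is $|\xi|+|\eta|$. Put

$$p_r=\alpha_{-r}+\bar\alpha_r,\qquad V_\beta=\;:\!\exp\Big(\beta\sum_{r\ne0}p_r/r\Big)\!:\,.$$

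Let $P_N$ project onto levels at most $N$.

**Lemma 2.** (i) For fixed labels, $L^{1/4}\langle X|\hat s|Y\rangle\to0$ if $|\beta|>\frac12$. If $|\beta|=\frac12$, it equals

$$\pm(2\pi)^{1/4}\kappa\,\langle\xi_X\eta_X|V_\beta|\xi_Y\eta_Y\rangle+o(1),$$

with a sign depending only on $n$.

(ii) $\|P_N\hat sP_N\|\le CL^{-1/4}N^{5/12}$ for all $N\ge1$.

*Proof.* Part (ii) is trivial for $N\ge L^{3/5}$, since $\|\hat s\|=1$. So let $N<L^{3/5}$. Then $|\beta|\le2\sqrt N$ and $n/L\to2/3$.

Put $\ell(y)=\ln(\sin\pi y/\pi y)$ and $g(r)=\ln|r|+\ell(r/L)$, with $g(0)=0$. Cauchy's formula gives

$$|\langle X|\hat s|Y\rangle|=\pi^{-n}\exp\tfrac12\sum_{k,l}d(k)\,g(k-l)\,d(l),\qquad d=1_X-1_Y. \tag{11}$$

**Step 1: filled intervals.** Let $\Phi_\beta=\langle X^0|\hat s|Y^0\rangle$. It is real because $n$ is even, and $\Phi_{-\beta}=\Phi_\beta$. For $\beta=\frac12$, the logarithmic part of (11) gives

$$\frac{G(\frac12)G(\frac32)G(n+1)^2}{G(n+\frac12)G(n+\frac32)}\sim G(\tfrac12)G(\tfrac32)\,n^{-1/4}.$$

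By Taylor expansion, the smooth part tends to $e^{-\ell(2/3)/4}$. Hence $L^{1/4}|\Phi_{1/2}|\to(2\pi)^{1/4}\kappa$. Formula (11) also gives

$$\frac{|\Phi_{\beta+1}\Phi_{\beta-1}|}{|\Phi_\beta|^2}=e^{2g(\beta)-g(n+\beta)-g(n-\beta)}\le(C\beta/L)^2 .$$

By induction,

$$|\Phi_\beta|\le CL^{-1/4}(C|\beta|/L)^{\beta^2-1/4}. \tag{12}$$

**Step 2: excited states.** Let $\mathcal R=\langle X|\hat s|Y\rangle/\Phi_\beta$. In this step, regard $n$ and $L$ as free parameters with $4n/3\le L\le\infty$. The sign of $\mathcal R$ depends only on the order of the points near the two ends, and so not on $n$ or $L$.

Write $d=d_0+d_X-d_Y$, where $d_0=1_{X^0}-1_{Y^0}$. Each of $d_X,d_Y$ is a sum of at most $N$ dipoles $\pm(\delta_{k+1}-\delta_k)$ within distance $N$ of an end. By (11), $\ln|\mathcal R|$ consists of three kinds of terms.

- *Pairings of a dipole with $d_0$.* Each is a sum of $n$ second differences of $g$. It lies within $C|\beta|/n$ of its limit as $n\to\infty$.
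- *Logarithmic interactions of dipoles at the same end.* These do not depend on $n$ or $L$.
- *The remaining dipole interactions.* Up to a constant, which dipoles do not feel, their kernels have the form $\chi((k-l)/n)$. The function χ is uniformly smooth near $0$ or $\pm1$. Extend it to a smooth periodic function and expand it in a Fourier series. The $r$-th Fourier transform of each group of dipoles is $O(|r|N/n)$.

Consequently $\mathcal R=\mathcal R_\infty e^{\mathcal E}$, where $\mathcal R_\infty$ depends only on β and the four partitions, and

$$\mathcal E=\sum_jf_j(X)f'_j(Y),\qquad\sum_j\|f_j\|_\infty\|f_j'\|_\infty\le C\Big(\frac{|\beta|N}n+\frac{N^2}{n^2}\Big).$$

For our parameters this bound is $O(L^{-1/10})$. Expanding the exponential shows that entrywise multiplication by $e^{\mathcal E}$ increases an operator norm by a factor of at most 2.

**Step 3: identification of $\mathcal R_\infty$.** Take $L=\infty$. Then (10) is the overlap of Slater determinants of the functions $e^{ik\varphi}$ on $(0,2\pi)$.

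Multiplication by $\sum_je^{ir\varphi_j}$ moves one particle by $r$. On fixed partitions and for large $n$, it therefore acts as $p_r$, and we use the same symbol for it. In the Fock vacuum the commuting operators $p_r$ are complex Gaussians with $\langle p_rp_{-r}\rangle=|r|$. Polynomials in them generate all the vectors $|\xi\eta\rangle$.

Hence $\mathcal R=[\bar P_XP_Y]$. Here $P_X,P_Y$ are the polynomials that create the two states, and $[\cdot]$ is the normalized integral with weight

$$\prod_{j<l}|e^{i\varphi_j}-e^{i\varphi_l}|^2\,e^{-i\beta\sum_j\varphi_j}.$$

By Step 2, $[P]$ converges for every polynomial $P$ as $n\to\infty$.

Integrate by parts along the vector field $\sum_j(e^{ir\varphi_j}-1)\partial_j$, which vanishes at the boundary. For $r>0$, with $p_0=n$, this gives

$$\Big[\Big((n-\beta)p_r+n\beta+\sum_{j=1}^{r-1}p_jp_{r-j}\Big)P+\sum_{l\ne0}l(p_{l+r}-p_l)\frac{\partial P}{\partial p_l}\Big]=0 .$$

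Divide by $n$, and treat $r<0$ in the same way. In the limit,

$$[p_rP]=-\beta\operatorname{sgn}(r)[P]+|r|\,[\partial P/\partial p_{-r}].$$

This recursion determines the Gaussian average with each $p_r$ shifted by $-\beta\operatorname{sgn}r$. That shift is exactly the effect of inserting $V_\beta$. So $\mathcal R_\infty=\langle\xi_X\eta_X|V_\beta|\xi_Y\eta_Y\rangle$, and (i) follows.

**Step 4: the norm.** On each normalized oscillator $a$ of frequency $r$, $V_\beta$ acts as $e^{ya^\dagger}e^{-ya}$ with $y^2=\beta^2/r$. This has norm $e^{y^2/2}$. After multiplication on both sides by $\varrho^{a^\dagger a}$, its norm is at most $\exp(y^2\varrho^2/(1-\varrho^2))$.

Take $\varrho=e^{-r/N}$, and use the first bound for $r\le N$ and the second for $r>N$. The compression of $V_\beta$ to energies at most $N$ then has norm at most $C(CN)^{\beta^2}$. For fixed β, the blocks with different $(q,w)$ act between orthogonal subspaces. With (12) and Step 2,

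$$\|P_N\hat sP_N\|\le CL^{-1/4}N^{1/4}\sum_{|\beta|\le2\sqrt N}(C|\beta|N/L)^{\beta^2-1/4}\le CL^{-1/4}N^{1/4}.$$

This proves (ii). ∎

### 3.6. Proof of Theorem 2

By (5) with $y=1$ and $\Psi=0$, there are no kinks with probability $Z_0/Z\ge e^{-\theta^2L^2/2}\to1$. By (4), it then suffices to treat a uniformly random ground state of one layer.

**A uniform bound.** Split the levels dyadically, starting at $L/t$. Lemma 2(ii) gives

$$\big\||\hat A|^t\hat s|\hat A|^t\big\|\le CL^{-1/4}(L/t)^{5/12},\qquad0<t\le L .$$

Consider $k$ spins whose rows have cyclic gaps $g_1,\dots,g_k$. In the trace formula for their correlation, assign a third of each gap to each adjacent spin. The middle third of the largest gap has trace norm at most $e^{Ck}$, by (1). For a zero gap, use $\|\hat s\|=1$. With (3),

$$L^{k/4}\Big|\mathbb E\prod_js_{x^j}\Big|\le C^k\prod_j\Big(\frac L{\max(1,\min(g_{j-1},g_j))}\Big)^{5/12}. \tag{13}$$

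Bound each factor by the sum of its two single-gap versions. Every gap then has exponent at most $5/6<1$. So (13) has an integrable majorant in the rescaled positions. By Dirichlet's integral, the average of that majorant is at most $C^k(k!)^{5/12}$.

**Pointwise limit.** Suppose that the points $z_j=(x^j_1+\tau x^j_2)/L$ converge to points of distinct heights on the torus. Inserting $P_N$ in every gap changes $L^{k/4}\mathbb E\prod_js_{x^j}$ by $O(e^{-cN})$, uniformly in $L$.

In the resulting finite sum, apply (2) and Lemma 2(i). Each spin changes $q$ by some $\epsilon_j=\pm1$, with $\sum_j\epsilon_j=0$, and carries the phase $\omega^{-\epsilon_j\sigma(x^j)}$. The signs in Lemma 2 cancel, since $k$ is even and $n$ is conserved.

What remains is the trace of $Q^h\bar Q^{\bar h}$ times the operators $V_{\epsilon_j/2}$, each conjugated by $e^{-2\pi i(z_jh-\bar z_j\bar h)}$. It splits into two factors.

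- The sum over $(q,w)$ gives $\Theta(\sum_j\epsilon_jz_j)\prod_{i<j}|e^{-\pi i(z_j-z_i)}|^{\epsilon_i\epsilon_j/2}$, with the points ordered by height.
- By Wick's theorem, the oscillators give their partition function times $\prod_{i<j}|2\pi e^{\pi i(z_j-z_i)}E(z_j-z_i)|^{\epsilon_i\epsilon_j/2}$.

Since $\sum_{i<j}\epsilon_i\epsilon_j=-k/2$, the powers of $2\pi$ cancel those in Lemma 2. Dividing by (3),

$$L^{k/4}\,\mathbb E\prod_js_{x^j}=\kappa^k\sum_{\epsilon:\ \sum_j\epsilon_j=0}\ \prod_j\omega^{-\epsilon_j\sigma(x^j)}\,\mathcal C_\epsilon(z)+o(1). \tag{14}$$

**Moments.** Put $\psi=L^{-2}\sum_x\omega^{\sigma(x)}s_x$ and $\bar m=L^{-2}\sum_xs_x$. Then

$$m_\sigma=\bar m+2\operatorname{Re}(\omega^{-\sigma}\psi).$$

Average (14) over positions, using (13) for dominated convergence. Averaging over the three sublattices forces $\epsilon_j=+1$ for each factor ψ and $\epsilon_j=-1$ for each factor $\bar\psi$. It gives zero for a factor $\bar m$. Thus all moments of $L^{1/4}\bar m$ tend to zero, and

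$$L^{(k+l)/4}\,\mathbb E\,\psi^k\bar\psi^l\to\delta_{kl}\,\kappa^{2k}M_k .$$

The bound $C^k(k!)^{5/12}$ shows that these moments determine a unique law. That law is rotation invariant, because the moments vanish for $k\ne l$. Writing the limit of $2L^{1/4}\psi$ as $Re^{iU}$ completes the proof. ∎

## 4. Conclusions

The 3D Wannier state of the stacked triangular antiferromagnet is approached exactly when $Le^{-2J_2/T}\to0$. It occurs for every exchange ratio, but only below a temperature that vanishes as $2J_2/\ln L$. In the lower half of this range the sublattice magnetizations have an explicit limit law, with exponent $1/4$ and a continuous phase symmetry that the lattice model does not possess.

For $J_2/\ln L\lesssim T\lesssim2J_2/\ln L$ we have proved only the upper bound of Theorem 1(c), not the exact exponent. At fixed low temperature our results exclude the Wannier state, but they do not identify the phase that replaces it.
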